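\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\newcommand{\Sig}{\Sigma_0}
\newcommand{\N}{\mathsf N}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ol}{Ol}
\allowdisplaybreaks[2]
\title[The Eggleton--Erd\H{o}s formula]{The Eggleton--Erd\H{o}s formula for zero-sum-free sets\\ of at least one hundred elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

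\begin{document}
\begin{abstract}
Write $f(k)$ for the least number of nonempty subset sums that a zero-sum-free set of $k$ elements in a finite abelian group can have. Liu showed, with computer assistance, that $f(k)=\lfloor k^2/2\rfloor+1$ for $k\ge185$. We prove this formula for every $k\ge100$, without a computer search. In the same range we classify the extremal sets, which had been done only for sufficiently large $k$. For every $k$ we prove $f(k)\ge k^2/2-k\log_2(2k)$. It follows that $\Ol(G)<\sqrt{2|G|}+9$ for all finite abelian groups, and that $\Ol(G)\le\lceil\sqrt{2(|G|-1)}\rceil$ once $|G|\ge4902$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a finite additive abelian group. Given a set or a finite sequence $S$ in $G$, we denote by $\Sig(S)$ the set of sums of its subsequences, the empty one included, and we put $M(S)=|\Sig(S)|$. If only the empty subsequence has sum zero, then $S$ is \emph{zero-sum-free}, and it has $\N(S)=M(S)-1$ nonempty sums. Our subject is the function
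\[
 f(k)=\min \N(S),
\]
where $S$ ranges over the zero-sum-free $k$-element subsets of all finite abelian groups.

A construction of Eggleton and Erd\H{o}s \cite{EE} shows that
\begin{equation}\label{eq:upper}
 f(k)\le\lfloor k^2/2\rfloor+1 .
\end{equation}
The values up to $k=7$ are known \cite{EE,GLPS,YZ}, and among them \eqref{eq:upper} is strict exactly for $k=4$ and $k=7$. The lower bounds $k^2/9$ and $k^2/6$ are due to Olson \cite{Olson} and to Gao, Huang, Hui, Li, Liu, and Peng \cite{GHHLLP}. Liu \cite{Liu} and, independently, Han and Zhong proved equality in \eqref{eq:upper} for large $k$ and found the extremal sets; see their joint paper \cite{HLZ}. A computer-assisted argument, summarized in \cite[Appendix~A]{Liu}, gives equality for $k\ge185$. We lower this threshold.

\begin{mainresult}\label{th:exact}
For every $k\ge100$ we have $f(k)=\lfloor k^2/2\rfloor+1$.
\end{mainresult}

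The proof quotes the values $f(1),\dots,f(7)$ and needs no machine search. Its longest calculation is the six-line table checked in Appendix~\ref{sec:numerics}. We have not been able to decide whether the formula holds for $8\le k\le99$.

The classification in \cite{Liu,HLZ} is stated for sufficiently large $k$, with no explicit threshold. We obtain it in the whole range of Theorem~\ref{th:exact}.

\begin{mainresult}\label{th:structure}
Let $S$ be a zero-sum-free set of $k\ge100$ elements generating $G$. Then $\N(S)=f(k)$ if and only if there are a subgroup $H$ of order $h\in\{2,4,6\}$, an element $g$, and an integer $r$ with the following properties.
\begin{enumerate}
\item Exactly $h/2$ elements of $S$ lie in $H$.
\item The set $S\setminus H$ consists of the cosets $g+H,\dots,rg+H$ and of $\beta$ elements of $(r+1)g+H$, where $\beta\in\{0,1\}$ if $h=2$ and $\beta=0$ otherwise.
\item The order of $G/H$ exceeds $hr(r+1)/2+\beta(r+1)$.
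\end{enumerate}
\end{mainresult}

On the way we prove a bound with no restriction on $k$. Its error term replaces the term $13k\log(k+1)+116k$ of \cite[Theorem~1.1]{Liu}.

\begin{theorem}\label{thm:uniform}
For every $k\ge1$,
\[
 f(k)\ge\Phi(k):=\frac{k^2}{2}-k\log_2(2k).
\]
\end{theorem}

The \emph{Olson constant} $\Ol(G)$ is one more than the largest size of a zero-sum-free subset of $G$.

\begin{corollary}\label{cor:olson}
If $|G|=n$, then $\Ol(G)<\sqrt{2n}+9$. If moreover $n\ge4902$, then $\Ol(G)\le\lceil\sqrt{2(n-1)}\rceil$.
\end{corollary}

For comparison, \cite[Corollary~1.2]{Liu} gives $\sqrt{2n}+13\log(n+1)+266$, and the threshold $185$ yields the second assertion for $n\ge16930$.

The arguments of \cite{Olson,Liu} add or delete one well-chosen element at a time. We let a random subset of $S$ grow instead. By the Margulis--Russo formula, its set of sums expands at a rate at least equal to its edge boundary in the Cayley graph of the \emph{whole} of $S$, elements already chosen included. An edge-isoperimetric inequality then gives Theorem~\ref{thm:uniform}.

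If $S$ has no more sums than \eqref{eq:upper} allows, the same process yields a set of size about $k^2/6$ with small edge boundary. A large Fourier coefficient of this set assigns integer heights to the elements of $S$, and a counting argument shows that four fifths of these heights have a small sum. This produces a long run of full cosets inside $\Sig(S)$. We extend the run and analyze equality by the method of \cite{Liu}.

\section{Notation and standard facts}

We write $z_+=\max\{z,0\}$, and $iX$ is the $i$-fold sumset of $X$. For $B,U\subseteq G$ put
\[
 \lambda_B(x)=|(B+x)\setminus B|,\qquad \partial_U B=\sum_{x\in U}\lambda_B(x).
\]
The function $\lambda_B$ is even and subadditive, and it is unchanged when $B$ is replaced by its complement. With $b=|B|$,
\begin{equation}\label{eq:count}
 \sum_{x\in G}\bigl(b-\lambda_B(x)\bigr)=b^2,
\end{equation}
and all terms are nonnegative. The sets $B\cap(B+x)$ and $B\cup(B+x)$ have sizes $b\mp\lambda_B(x)$. Since edge cuts are submodular,
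\begin{equation}\label{eq:submod}
 \partial_U\bigl(B\cap(B+x)\bigr)+\partial_U\bigl(B\cup(B+x)\bigr)\le2\,\partial_UB.
\end{equation}

If a concatenation $PQ$ of sequences is zero-sum-free, then
\begin{equation}\label{eq:super}
 \N(PQ)\ge\N(P)+\N(Q).
\end{equation}
Moreover,
\begin{equation}\label{eq:known}
 f(a)\ge\max\{2a-1,\ a^2/6\},\qquad f(1),\dots,f(7)=1,3,5,8,13,19,24.
\end{equation}
For these facts see \cite[Theorem~1.1 and Lemmas~2.1--2.2]{GHHLLP} and \cite{GLPS,YZ}. If $S$ is not contained in the subgroup $H$, translation by one element of $S\setminus H$ gives
\begin{equation}\label{eq:double}
 M(S)\ge2M(S\cap H).
\end{equation}

Kneser's theorem states that $|X_1+\dots+X_i|\ge\sum_j|X_j+K|-(i-1)|K|$, where $K$ is the stabilizer of the sum. Let $j\wedge X$ denote the set of sums of $j$ distinct elements of $X$. By \cite[Theorem~1.1]{GGH},
\begin{equation}\label{eq:GGH}
 |j\wedge X|\ge|X|\qquad(0<j<|X|),
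\end{equation}
unless $X$ is a coset of an elementary $2$-group of order at least four, in which case $|j\wedge X|\ge|X|-1$.

\begin{lemma}\label{lem:order}
If a finite abelian group $K$ contains a zero-sum-free set of size $a$, then $|K|\ge\max\{2a,4a-11\}$.
\end{lemma}

\begin{proof}
Since $|K|>f(a)$, everything follows from \eqref{eq:known} except the second bound for $8\le a\le20$. Append to the set the negative of its sum. The resulting sequence has sum zero and at most one repeated value, and its proper subsequences are zero-sum-free. If it is split into nonempty parts $P$ and $Q$, then $\Sig(P)$ and $-\Sig(Q)$ share exactly two elements. Hence $|K|\ge\N(P)+\N(Q)$.

Split the sequence into sets of size seven and one set of size at most seven, except that for $a=17$ we use three sets of size six. By \eqref{eq:super} and \eqref{eq:known}, the resulting lower bounds on $|K|$ for $a=8,\dots,20$ are
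\[
 27,\ 29,\ 32,\ 37,\ 43,\ 48,\ 49,\ 51,\ 53,\ 57,\ 61,\ 67,\ 72.\qedhere
\]
\end{proof}

Let $U$ be a zero-sum-free set of size $u$, and let $E_U$ be the subgroup generated by its elements of order two. If there are $t$ of these, they are independent, so $|E_U|=2^t\ge2t$. Thus $U\cup(-U)\cup E_U$ has at least $2u$ elements. We call $B$ \emph{admissible} for $U$ if $B+E_U=B$. For such a set, restricting \eqref{eq:count} to $U\cup(-U)\cup E_U$ gives
\begin{equation}\label{eq:trivial}
 \partial_UB\ge ub-b^2/2.
\end{equation}

\section{An edge-isoperimetric inequality}

Call a zero-sum-free set $U$ of size $u$ \emph{spread} if it generates $G$ and every proper subgroup $H$ with $|U\cap H|>u/4$ satisfies $|U\setminus H|\,|H|\ge u^2/2$. Put
\[
 J(u)=u^2/2-7.05\sqrt u.
\]
In groups of prime order the next inequality follows from Pollard's theorem \cite{Pollard}. Our proof begins with the method of atoms; compare \cite{HLST}.

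\begin{proposition}\label{prop:iso}
Let $U$ be spread, with $u\ge16$. If $B$ is admissible for $U$ and $z=\min\{|B|,|G\setminus B|\}$, then
\[
 \partial_UB\ge J(u)\bigl(1-(1-z/u)_+^2\bigr).
\]
\end{proposition}

\begin{proof}
For $z\le u$ use \eqref{eq:trivial}. Among the admissible sets with $z\ge u$, choose $B$ with least boundary and, subject to this, with least size $b$. Then $b\le|G|/2$. Write $b=u+s$ and $2\,\partial_UB=u^2-\delta$. We may assume $\delta>0$, and we must prove $\delta\le14.1\sqrt u$.

Let $H$ be the stabilizer of $B$, and put $h=|H|$, $a=|U\cap H|$, $v=u-a$, and $\eta=h-2a$. If $0<\lambda_B(x)\le s$, both sets in \eqref{eq:submod} compete with $B$, and the intersection is a smaller minimizer. Hence $\lambda_B(x)>s$ for all $x\notin H$. Also $\lambda_B(x)\ge h$ for such $x$. It follows that $vh$ and $vs$ are less than $u^2/2$, so $a\le u/4$ and $s<2u/3$.

The set $A=(U\setminus H)\cup-(U\setminus H)$ has $2v$ elements. Let $p(t)$ and $P(t)$ count the elements with $\lambda_B\le t$ in $A$ and in $G$, respectively. Then $P-h-p\ge0$, and \eqref{eq:count} gives
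\begin{equation}\label{eq:rest}
 \int_0^b(P-h-p)\,dt=s^2-\eta b-\delta .
\end{equation}
In particular $\eta<u/2$.

Apply Kneser's theorem to the two sets $H\cup\{x\in A:\lambda_B(x)\le t_i\}$, $i=1,2$. The stabilizer $K$ of their sum contains $H$, and it contains $2(|U\cap K|-a)$ elements of $A$. By subadditivity and Lemma~\ref{lem:order},
\[
 P(t_1+t_2)\ge p(t_1)+p(t_2)+|K|-4(|U\cap K|-a)\ge p(t_1)+p(t_2)+4a-11.
\]
For $t>2s$, put $t_2=t-t_1$ and integrate over $s\le t_1\le t-s$. Since $\int_s^{t-s}p\ge2v(t-s)-2\,\partial_UB$ and $h+p\le2u+\eta$, we obtain
\[
 (u-s)\bigl(P(t)-h-p(t)\bigr)\ge(2u-\eta-11)(t-2s)-4(\partial_UB-vs)\qquad(t\le b).
\]
This also holds for $t\le2s$, where the right side is nonpositive. Integrate over $u\le t\le b$ and use \eqref{eq:rest}. With $Q=u^2-us+s^2/2$, the result rearranges to
\begin{equation}\label{eq:cubic}
 \delta(u+s)\le11us-s^3+(4a-16.5)s^2-\eta Q.
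\end{equation}
By Lemma~\ref{lem:order} we have $\eta\ge(2a-11)_+$.

Suppose first that $a\le5$ or $2s^2\le Q$. Then the right side of \eqref{eq:cubic} is at most $11us-s^3+5.5s^2$. Writing $s=y\sqrt u$, it suffices to show
\[
 11y-y^3+(5.5y^2-14.1y)/\sqrt u\le14.1 .
\]
As $u\ge16$, the left side is at most the larger of $11y-y^3$ and $7.475y+1.375y^2-y^3$. Both are below $14.1$ for $y\ge0$.

In the remaining case $u\ge24$ and $s>u/2$. After substituting $2a-11$ for $\eta$, the right side of \eqref{eq:cubic} increases with $a$. At $a=u/4$ it equals
\[
 11(u^2-s^2)-\tfrac12(u-s)^2(u+s)-\tfrac14s^2(2s-u).
\]
Hence $\delta\le11(u-s)-(u-s)^2/2\le60.5<14.1\sqrt u$.
\end{proof}

\section{Random subsets and the uniform bound}\label{sec:random}

In this section $S$ is a spread set of size $k\ge17$, with $M=M(S)\le k^2/2+2$. Put
\[
 E=E_S,\quad e=|E|,\quad J=J(k),\quad \partial=\partial_S,\quad \omega(z)=(1-z/k)_+^2 .
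\]
The image of $S\setminus E$ in $G/E$ is a zero-sum-free sequence. If $e=2^t$, this gives $M\ge e(k-t+1)$. Therefore $t\le k/2$ and $e\le k$.

Choose $p$ uniformly in $[0,1]$, and let $T$ contain each element of $S\setminus E$ independently with probability $p$. Set
\[
 B=E+\Sig(T),\qquad b=|B|,\qquad y=b-e .
\]
Define $y'$ in the same way from the complement of $T$ in $S\setminus E$. It has the same distribution as $y$. By \eqref{eq:super} in $G/E$ we have $b+y'\le M$, so
\begin{equation}\label{eq:twoends}
 \min\{b,|G|-b\}\ge\min\{y,y'\}.
\end{equation}

\begin{lemma}\label{lem:russo}
For every concave nondecreasing function $\psi$ on $[e,\infty)$,
\[
 \E\sum_{x\in S}\bigl(\psi(b+\lambda_B(x))-\psi(b)\bigr)\le\psi(M)-\psi(e).
\]
In particular, $\E\,\partial B\le\N(S)$.
\end{lemma}

\begin{proof}
Put $F(T)=\psi(b)$. The Margulis--Russo formula \cite{Russo}, obtained by differentiating a multilinear polynomial, reads
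\[
 \frac{d}{dp}\E_pF(T)=\sum_{x\in S\setminus E}\E_p\bigl(F(T\cup\{x\})-F(T\setminus\{x\})\bigr).
\]
For $x\notin T$ the difference equals $\psi(b+\lambda_B(x))-\psi(b)$. For $x\in T$ write $B=X\cup(X+x)$, where $X=E+\Sig(T\setminus\{x\})$. Then $(B+x)\setminus B\subseteq(X+2x)\setminus(X+x)$, so $\lambda_B(x)\le b-|X|$. By concavity, the difference is at least $\psi(b+\lambda_B(x))-\psi(b)$ in this case too. Finally $\lambda_B$ vanishes on $E$. Integrate over $p$.
\end{proof}

\begin{lemma}\label{lem:start}
We have $k\,\E\,\omega(y)\le\log_2k$. If $k\ge100$, then $2\,\E\,\omega(y)\le0.1083$.
\end{lemma}

\begin{proof}
Let $g(z)=\omega(z-e)/(1-z/2k)$ for $z<k+e$, and $g(z)=0$ otherwise. This function is convex and nonincreasing, so Lemma~\ref{lem:russo} applies to $\psi(z)=-\sum_{i\ge0}g(2^iz)$. For $0\le\lambda\le b$, concavity gives
\[
 \psi(b+\lambda)-\psi(b)\ge\frac\lambda b\bigl(\psi(2b)-\psi(b)\bigr)=\frac{\lambda g(b)}b .
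\]
Together with \eqref{eq:trivial}, this yields $k\,\E\,\omega(y)\le\sum_ig(2^ie)$. Put $\xi=e/k$. The first two terms add up to $(1-\xi/2)^{-1}+1-\xi\le2$. Hence the sum is at most
\[
 \ell(\xi)=2+\sum_{i\ge2}\frac{(1-(2^i-1)\xi)_+^2}{1-2^{i-1}\xi},
\]
where terms with zero numerator are omitted. Each term decreases with $\xi$, so $k\,\E\,\omega(y)\le\ell(1/k)$.

The $i$th term is at most $(1-(2^i-1)\xi)_+$. If $I$ is the least integer with $2^I>k$, this gives
\[
 \ell(1/k)\le I-\frac{2^I}k+\frac{I+2}k\le\log_2k-0.9+\frac7{17},
\]
because $\log_2X-X\le-0.9$ for all $X>0$. Next,
\[
 -\xi\ell'(\xi)\le2\sum_{(2^i-1)\xi<1}(2^i-1)\xi\le4,
 \qquad \ell(0.01)=5.4144\ldots
\]
Thus $\xi\ell(\xi)$ increases on $(0,0.01]$, which proves the second assertion.
\end{proof}

Proposition~\ref{prop:iso}, \eqref{eq:twoends}, and Lemma~\ref{lem:russo} combine to give
\begin{equation}\label{eq:first}
 \N(S)\ge J\bigl(1-2\,\E\,\omega(y)\bigr).
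\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $k\le13$ we have $\Phi(k)\le2k-1$, and for $14\le k\le16$ we have $\Phi(k)\le48=2f(7)$. So a smallest counterexample $S$ has $k\ge17$. Take $G=\gen S$.

We check that $S$ is spread. Let $H$ be a proper subgroup with $a=|S\cap H|>k/4$. If $a\ge0.8k$, then \eqref{eq:double} gives $\N(S)\ge\max\{96,2\Phi(0.8k)\}$. The first entry is at least $\Phi(k)$ for $k\le20$, and the second for $k\ge21$. So $5\le a<0.8k$. By \eqref{eq:known} and Lemma~\ref{lem:order}, $|H|\ge\max\{8a/3,4a-11\}$. These two bounds give $(k-a)|H|\ge k^2/2$ for $a\le3k/4$ and for $a\ge3k/4$, respectively.

Now \eqref{eq:first} and Lemma~\ref{lem:start} yield
\[
 \N(S)\ge k^2/2-k\log_2k-7.05\sqrt k\,(1-8/k)\ge\Phi(k),
\]
since $k^{3/2}-7.05k\ge-52$ for all $k\ge0$.
\end{proof}

\section{A large set with small boundary}

From now until the end of the proof of Theorems~\ref{th:exact} and~\ref{th:structure}, we assume that $S$ is zero-sum-free and
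\begin{equation}\label{eq:standing}
 k=|S|\ge100,\qquad G=\gen S,\qquad n=|G|,\qquad M=M(S)\le k^2/2+2 .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $U\subseteq S$ have size $u\ge0.8k$. Then $U$ generates $G$, and $|U\setminus H|\,|H|\ge2u^2/3$ for every proper subgroup $H$ with $|U\cap H|>u/4$. Also, a subgroup of order at most $3k$ contains fewer than $0.4k$ elements of $S$.
\end{lemma}

\begin{proof}
We have $2\Phi(0.785k)\ge0.501k^2$. By \eqref{eq:double}, every proper subgroup $H$ therefore has $a=|U\cap H|<0.785k$, so $a\le u-2$. If $u/4<a\le u-4$, then $|H|>\Phi(a)\ge0.23a^2$ and $(u-a)a^2\ge3.6u^2$. If $u-a\in\{2,3\}$, then $|H|\ge0.39a^2$ and $(u-a)a^2\ge1.85u^2$. The last assertion follows from $\Phi(0.4k)>3k$.
\end{proof}

Thus Section~\ref{sec:random} applies to $S$, and we keep its notation. Put
\[
 m=\min\{n,k^2/2\}=\mu k^2/2,\qquad \Lambda=1.255\,m .
\]
We have $J\ge0.9859\,k^2/2$, so \eqref{eq:first} gives $0.879\le\mu\le1$.

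\begin{proposition}\label{prop:set}
There is a set $B$, admissible for $S$, with $0.3165\,m\le|B|\le0.3501\,m$ and $\partial B\le\Lambda$.
\end{proposition}

\begin{proof}
Let $Y=m/3$, $k_1=1.84k$, and $\sigma=(\Lambda-J)/(Y-k_1)>0$. Define
\[
 \varphi(z)=J+\sigma\bigl(\min\{z,n-z,Y\}-k_1\bigr).
\]
We claim that some admissible set $B$ with $k\le|B|\le n-k$ has $\partial B<\varphi(|B|)$. Suppose not, and put
\[
 \Delta(z)=\Lambda\,\omega(z)+\sigma\bigl(1-\omega(z)\bigr)(Y-z)_+ .
\]
Then $\Delta(z)\ge J\omega(z)+\sigma\min\{(Y-z)_+,Y-k_1\}$. Our supposition, Proposition~\ref{prop:iso}, and \eqref{eq:twoends} show that the random set of Section~\ref{sec:random} satisfies $\partial B\ge\Lambda-\Delta(y)-\Delta(y')$.

To estimate $\E\,\Delta(y)$, observe that for $y\le Y$,
\begin{equation}\label{eq:truncated}
 \sum_{x\in S}\min\{\lambda_B(x),2.5k\}\ge J\bigl(1-\omega(y)\bigr).
\end{equation}
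For $b\le k$ this follows from \eqref{eq:trivial}. Otherwise $k\le b\le n-k$. Let $u$ be the number of $x\in S$ with $\lambda_B(x)\le2.5k$. If $u<0.8k$, the sum exceeds $k^2/2$. If $u\ge0.8k$, it is at least $J(u)+2.5k(k-u)\ge J$, by Lemma~\ref{lem:spread} and Proposition~\ref{prop:iso}.

The function $\psi(z)=-\frac12(Y+e+1.25k-z)_+^2$ satisfies $\psi(b+\lambda)-\psi(b)\ge\lambda(Y-y)_+$ for $0\le\lambda\le2.5k$. Hence Lemma~\ref{lem:russo} and \eqref{eq:truncated} give
\[
 \E\bigl[(1-\omega(y))(Y-y)_+\bigr]\le\frac{(Y+1.25k)^2}{2J}.
\]
Since $\Lambda/J\le1.273\mu$ and $k\le0.02\,m/\mu$, we conclude that
\begin{align*}
 \frac{\N(S)}m\ge\frac{\E\,\partial B}m
 &\ge1.255(1-0.1083)-\frac{1.273\mu-1}{\mu}\cdot\frac{(\mu/3+0.025)^2}{\mu/3-0.0368}\\
 &\ge1.119-0.273\cdot0.4331>1.0007 .
\end{align*}
Here both fractions increase with $\mu$. This contradicts $\N(S)\le m+1$ and proves the claim.

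Among admissible sets with $k\le|B|\le n-k$, choose $B$ to minimize $\partial B-\varphi(|B|)$, and then to have least size $b$. We have $\partial B<\Lambda$ and $b\le n/2$, and Proposition~\ref{prop:iso} forces $b>k_1$. As $\Lambda<2k^2/3$, Lemma~\ref{lem:spread} shows that the stabilizer of $B$ contains at most $k/4$ elements of $S$. So some $x\in S$ has
\[
 0<\lambda_B(x)\le\frac{4\Lambda}{3k}\le\min\{0.84k,\ 0.01674\,m\}.
\]
Both sets in \eqref{eq:submod} therefore compete with $B$. If $|b-Y|\ge\lambda_B(x)$, then $\varphi$ is affine between their sizes, and the intersection is a smaller minimizer. Hence $|b-m/3|<0.01674\,m$.
\end{proof}

\section{From a small boundary to small heights}

Fix $B$ as in Proposition~\ref{prop:set}, and write $b=|B|$ and $\lambda=\lambda_B$. Following Freiman's rectification method \cite{Freiman}, we look for a large value of $\widehat B(\chi)=\sum_{z\in B}\chi(z)$.

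\begin{lemma}\label{lem:fourier}
Some nontrivial character $\chi$ of $G$ has $|\widehat B(\chi)|\ge0.505\,b$.
\end{lemma}

\begin{proof}
Put $\beta=b/n\le0.3501$. The mean of $\lambda$ is $\bar\lambda=b(1-\beta)$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \sum_{z\in G}(\lambda(z)-\bar\lambda)^2=\frac1n\sum_{\chi\ne1}|\widehat B(\chi)|^4\le\bar\lambda\max_{\chi\ne1}|\widehat B(\chi)|^2 .
\end{equation}
The sets $P_y=\{z:\lambda(z)\le y\}$ are admissible. Let $\tau$ be the least $y$ with $|P_y|>n-k$. For $y<\tau$, Proposition~\ref{prop:iso} gives $\partial P_y\ge J|S\cap P_y|/k$.

Let $0\le t\le\tau$, $F=(t-\lambda)_+$, and $i\in\{1,2\}$. Since $|F(z+x)-F(z)|\le\lambda(x)$, the trapezoid bound for convex functions gives
\[
 2\int_0^t(t-y)^i\lambda_{P_y}(x)\,dy=\sum_z\frac{|F(z+x)^{i+1}-F(z)^{i+1}|}{i+1}\le\lambda(x)\sum_zF(z)^i .
\]
Sum over $x\in S$. The mean of $\lambda$ on $S$ is at most $\Lambda/k\le0.0397b$, and $J/\Lambda\ge\kappa:=0.7855$. By Jensen's inequality,
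\begin{equation}\label{eq:moments}
 \sum_zF(z)^i\ge\frac{2\kappa}{(i+1)k}\sum_{x\in S}F(x)^{i+1}\ge\frac{2\kappa}{i+1}(t-0.0397b)_+^{i+1}.
\end{equation}

Let $t_0=b(1-0.56\beta)$. We show that $\tau>t_0$. The case $i=1$, $t=\tau$ of \eqref{eq:moments} gives
\[
 nb-b^2=\sum_z\lambda(z)\le n\tau-\kappa(\tau-0.0397b)_+^2+k(b-\tau).
\]
The right side increases with $\tau$ on $[0,b]$. If $\tau\le t_0$, we could replace $\tau$ by $t_0$ and obtain
\[
 1\ge0.56(1-k/n)+\kappa(0.9603-0.56\beta)^2 .
\]
Since $k/n\le0.0228$, the right side exceeds $0.547+0.458$, a contradiction.

We may therefore use \eqref{eq:moments} with $i=2$ and $t=t_0$:
\[
 \sum_z(\lambda(z)-\bar\lambda)^2\ge\sum_zF(z)^2-n(t_0-\bar\lambda)^2
 \ge b^3\Bigl(\tfrac23\kappa(0.9603-0.56\beta)^3-0.1936\beta\Bigr).
\]
The last bracket exceeds $0.505^2(1-\beta)$, because the difference decreases with $\beta$ and is positive at $\beta=0.3501$. Now apply \eqref{eq:parseval}.
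\end{proof}

A \emph{scale} on $G$ consists of a subgroup $H$ and a generator $g+H$ of $G/H$. We write $h=|H|$ and $q=|G/H|$, and form the group
\[
 \widetilde G=\{(z,j)\in G\times\mathbb Z: z\in jg+H\}.
\]
The \emph{height} of $(z,j)$ is $j$, and the $h$ elements of a given height form a \emph{level}. The height of $z\in G$ is the least $|j|$ with $(z,j)\in\widetilde G$. The \emph{weight} of an element is $h$ times the absolute value of its height, and $W(U)$ denotes the total weight of $U$. Put
\[
 W_0(u)=0.955u^2-0.087uk .
\]
The next proof combines Olson's use of \eqref{eq:count} in \cite{Olson} with reduction modulo one element, as in \cite{LevF}.

\begin{proposition}\label{prop:heights}
There are a scale on $G$ and a set $U\subsetneq S$ of size $u\ge0.8k$ such that $W(U)<W_0(u)$. Moreover, $h$ and the weights of all elements of $U$ are at most $2.69k$.
\end{proposition}

\begin{proof}
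\emph{Choice of $U$.} List the values of $\lambda$ on $S$ as $\lambda_1\le\dots\le\lambda_k$, and let $u_0=\lceil0.8k\rceil\le0.808k$. Proposition~\ref{prop:iso} gives $\Lambda\ge J(u_0)+(k-u_0)\lambda_{u_0}$, whence
\[
 \frac{\lambda_{u_0}}{\mu k}\le\frac{1.255+0.0127-0.808^2}{2\cdot0.192}<1.602 .
\]
Take $d,\rho,\phi$ from the first row of the following table for which $\lambda_{u_0}\le D:=d\mu k$.
\[
\begin{array}{c|ccc}
 \text{row}&d&\rho&\phi\\\hline
 1&1.25&1.57&0.732\\
 2&1.34&1.62&0.701\\
 3&1.42&1.62&0.670\\
 4&1.49&1.62&0.642\\
 5&1.55&1.62&0.618\\
 6&1.602&1.62&0.597
\end{array}
\]
In row 1 let $u$ be the largest index below $k$ with $\lambda_u\le D$. In the other rows let $u=u_0$. Let $U$ consist of the first $u$ elements of the list. It generates $G$, so $\lambda_u>0$, and hence $E_U=E$. Write $u=\upsilon k$ and $\partial_UB=\alpha m$. Appendix~\ref{sec:numerics} checks that
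\begin{equation}\label{eq:table}
 \alpha<\phi(1.91\upsilon^2-0.174\upsilon),\qquad 4\alpha\rho+d^2\le4\upsilon^2\rho^2 .
\end{equation}
Note also that $\eps:=D/b\le0.0632d$.

\emph{The scale.} Take $\chi$ from Lemma~\ref{lem:fourier}, and write $\chi(x)=\exp(2\pi i\theta(x))$ with $|\theta(x)|\le1/2$. Comparing $B$ with $B+x$ gives $|1-\chi(x)|\,|\widehat B(\chi)|\le2\lambda(x)$. For $x\in U$ this means
\[
 \sin\pi|\theta(x)|\le\lambda(x)/(0.505b)\le0.201 .
\]
In this range $\arcsin z\le1.007z$. With $R=0.787b$, we obtain
\begin{equation}\label{eq:rectify}
 2R|\theta(x)|\le\lambda(x)\qquad(x\in U).
\end{equation}

The points $\tilde x=(x,\theta(x))$, $x\in U$, generate a subgroup of $G\times\mathbb Q$ that projects onto $G$. Its second coordinate, which we also call $\theta$, ranges over an infinite cyclic group. After rescaling that coordinate, the subgroup is the group $\widetilde G$ of a scale. Distinct points with the same image in $G$ have values of $\theta$ differing by a nonzero integer. We regard $\lambda$ also as a function on $\widetilde G$.

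Let $\gamma(x)$ be the weight of $\tilde x$, which is at least the weight of $x$. We shall prove
\begin{equation}\label{eq:ratio}
 \lambda(x)\ge\phi\mu\,\gamma(x)\qquad(x\in U).
\end{equation}
This suffices. It gives $W(U)\le\alpha k^2/(2\phi)<W_0(u)$ by \eqref{eq:table}. It also gives $\gamma(x)\le dk/\phi\le2.69k$, and some $\gamma(x)$ is a positive multiple of $h$.

\emph{Lines.} Suppose that \eqref{eq:ratio} fails. Choose $x\in U$ with $\gamma(x)>0$ minimizing $\lambda(x)/\gamma(x)$. Replacing $\chi$ by $\bar\chi$ if necessary, assume $\theta(x)>0$. We call the cosets of $\gen{\tilde x}$ \emph{lines}. They form a group $\Gamma$ of order $\gamma(x)$.

Let $A$ consist of the points $\pm\tilde y$ for $y\in U$, together with $E\times\{0\}$. Then $|A|\ge2u$. Let $V$ be the image of $A$ in $\Gamma$. Any $N$ distinct points on one line have total weight at least $\gamma(x)(N^2-1)/4$. By the Cauchy--Schwarz inequality and the choice of $x$,
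\[
 \frac{4u^2}{|V|}-|V|\le\frac{8\sum_{y\in U}\gamma(y)}{\gamma(x)}\le\frac{8\,\partial_UB}{\lambda(x)} .
\]
Put $t=\lambda(x)/(\rho\mu)$ and $r=\rho/\phi<3$. The second inequality of \eqref{eq:table} now gives $|V|\ge t$, and the failure of \eqref{eq:ratio} gives $|\Gamma|>rt$.

The set $V$ is symmetric, contains zero, and generates $\Gamma$. If $iV\ne\Gamma$, then $V$ meets at least three cosets of the stabilizer of $iV$. Kneser's theorem therefore yields
\begin{equation}\label{eq:layers}
 |iV|\ge t\min\{r,(2i+1)/3\}\qquad(i\ge1).
\end{equation}
The \emph{depth} of a line is the least $i\ge1$ for which it belongs to $iV$.

\emph{The count.} Choose $\xi$ uniformly in $[-\lambda(x)/2,\lambda(x)/2]$. On each line of depth $i\le4$, fix a point $z\in iA$ and mark the points $z+j\tilde x$ with
\[
 |j\lambda(x)-\xi|<R-iD .
\]
On a line of depth one we modify this rule. There we mark all points of $A$, and we use the highest of them as $z$ when $j>0$ and the lowest when $j<0$.

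Since $R>4.5D$, \eqref{eq:rectify} shows that every marked point has $|2R\theta-\xi|<R$. So the marked points are distinct in $G$, and by \eqref{eq:count} the sum of $b-\lambda$ over them is at most $b^2$.

We have $\lambda(z+j\tilde x)\le iD+|j|\lambda(x)$. Write $[y]$ for the multiple of $\lambda(x)$ nearest to $y$, and note that $\int_0^Z(y-[y])\,dy\ge0$ for every $Z\ge0$. The expected contribution of a line of depth $i$ is thus at least
\[
 \frac2{\lambda(x)}\int_0^{R-iD}(b-iD-[y])\,dy\ge\frac{(b-iD)^2-(b-R)^2}{\lambda(x)}\ge\frac{c_ib^2}{\lambda(x)},
\]
where $c_i=(1-i\eps)^2-0.0454>0$. The additional points of $A$ contribute at least $(2u-|V|)(b-D)$.

We have $(c_1-c_2)b^2/\lambda(x)\ge2b-3D\ge b-D$. Hence the total is smallest when equality holds throughout \eqref{eq:layers}, and
\[
 b^2\ge(2u-t)(b-D)+\frac{tb^2}{\lambda(x)}\,\Theta,\qquad
 \Theta=c_1+\tfrac23c_2+\min\{\tfrac23,r-\tfrac53\}c_3+(r-\tfrac73)_+c_4 .
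\]
Multiply by $\rho\mu/b^2$, and use $\mu\le1$, $\lambda(x)\le D$, and $\upsilon\ge0.8$. We find
\begin{equation}\label{eq:Xi}
 \Xi:=\Theta+\eps(1-\eps)(1.6\rho/d-1)-\rho\le0 .
\end{equation}
Appendix~\ref{sec:numerics} shows that $\Xi>0$ in every row. This contradiction proves \eqref{eq:ratio}.
\end{proof}

\section{A run of full cosets}\label{sec:run}

Each level has $h$ elements. So $v$ distinct elements of positive height have total weight
\begin{equation}\label{eq:capacity}
 W\ge\sum_{j=1}^vh\lceil j/h\rceil=\frac{v(v+h)+\beta(h-\beta)}2,\qquad \beta=v\bmod h .
\end{equation}
Suppose exactly $N$ of them have height at most $z$. Applying \eqref{eq:capacity} separately to these and to the others gives
\begin{equation}\label{eq:holes}
 W\ge\frac{v(v+h)}2+(hz-N)(v-N).
\end{equation}

We first treat the heights alone. Intervals of subset sums of dense sets of integers were studied in \cite{LevC}. The next lemma allows repeated terms and densities close to one half.

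\begin{lemma}\label{lem:interval}
Let $y_1\le\dots\le y_r$ be positive integers with sum $T$, no value occurring more than $h$ times. If $h\ge2$, assume that the value $1$ occurs fewer than $h$ times. Put $c=2$ if $h=1$ and $c=0$ otherwise, and suppose $r'=r-c\ge10$. Then one of the following holds.
\begin{enumerate}
\item There is a term $L$ such that every integer in $[L,T-L]$ is a subsequence sum. At most $h(L-1)/2+c$ terms are less than $L$, and $T-2L+1$ is at least the sum of some $r-2$ of the terms.
\item $hT\ge r'^2+r'\max\{1,h/2\}$.
\item $h\le7$ and $hT\ge\min\{0.955r'^2+0.7r'-3,\ 0.93r'^2+4.1r'-6\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_j=\lceil2(j-c)_+/h\rceil$. Let $s\in[0,r]$ be the largest index maximizing $\sum_{j\le s}(y_j-b_j)$, and let $s'=s-c$. By \eqref{eq:capacity}, or directly if $h=1$,
\begin{equation}\label{eq:lower-part}
 X:=h\sum_{j\le s}y_j\ge h\sum_{j\le s}b_j\ge s'^2+s'\max\{1,h/2\}.
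\end{equation}
If $s=r$, this is (ii). Otherwise put $t=s+1$ and $L=y_t$. The choice of $s$ gives $s\ge1$, $b_s\le y_s\le L<b_t$, and
\begin{equation}\label{eq:partial}
 \sum_{i=t}^jy_i<\sum_{i=t}^jb_i\qquad(t\le j\le r).
\end{equation}

Suppose $h=1$. Then $y_s=2s-4$ and $L=2s-3$. The $s$ numbers $0,y_1,\dots,y_{s-1}$ are distinct modulo $L$. Each residue is therefore the sum of at least three ordered pairs of them, and at most two of these pairs have equal entries.

Suppose $h\ge2$. Then $y_s=L=b_s$ and $2t>hL$. By the maximality of the sum up to $s$, we have $y_j=L$ whenever $j\le s$ and $b_j=L$. So at most $h(L-1)/2$ terms are less than $L$. Let $n_y$ be the multiplicity of $y$ among the first $t$ terms. By averaging, each residue modulo $L$ is the sum of two values $y,y'\in[1,L]$ with $n_y+n_{y'}>h$. Both values occur, and if they are equal the common value occurs at least twice.

In both cases, every residue modulo $L$ is represented by a sum of at most two terms of index below $s$, each less than $L$. Adding $y_t$ when necessary, we represent every integer in $[L,2L-1]$. For this purpose it is enough to reserve $y_t$ and at most two copies of each smaller value. The reserved terms other than $y_t$ have sum
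\[
 P\le\min\{y_1+\dots+y_{s-1},\ L(L-1)\}.
\]
The last two assertions of (i) also hold in both cases.

Now add the unreserved terms in increasing order. Those with index at most $s$ do not exceed $L$, so they extend the interval. If $h\ge2$, then $hy_i\ge i+1$ by hypothesis, so $b_{i+1}\le2y_i$. If $h=1$, then $b_{i+1}\le2y_i-2$. Hence \eqref{eq:partial} gives, for $j>t$,
\[
 y_j\le b_t-1+\sum_{i=t}^{j-1}(b_{i+1}-y_i)\le y_s+\sum_{i=t}^{j-1}y_i .
\]
Thus the later terms extend the interval as well, and it becomes $[L,T-P+L-1]$. Taking complements gives $[P-L+1,T-L]$. This proves (i) unless $T\le2P-2L$, which we now assume.

If $h\ge8$, then $hT\le2hL(L-2)<8s^2/h\le s^2$, contrary to \eqref{eq:lower-part}. So $h\le7$. Put $i=r-s$. Then
\[
 Z:=h\sum_{j>s}y_j\ge\sum_{j=1}^i\bigl(2s'+h\lfloor j/h\rfloor\bigr)\ge2s'i+\frac{i(i+2-h)}2-3 .
\]
If $i\le0.3r'$, then $hT=X+Z\ge r'^2+s'-i^2/2-3$, which gives the first bound in (iii). In any case $T\le2P-2L$ implies $X\ge Z+4hy_s$. So $i<s$ and
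\[
 hT\ge2Z+8s'\ge4s'i+i^2-5i+8s'-6 .
\]
With $s'=r'-i$, this is concave in $i$. On $[0.3r',r'/2+1]$ it is smallest at $i=0.3r'$, where it equals the second bound in (iii).
\end{proof}

Fix a scale with $h\le3k$. Change the signs of some elements of $S\setminus H$, and lift to $\widetilde G$, so that each element receives its height in $[0,q/2]$. For $U\subseteq S$ let $\widetilde U$ be the resulting set. Its elements are distinct, because $S$ contains no opposite pair. The image of $\Sig(\widetilde U)$ in $G$ is a translate of $\Sig(U)$.

Given $U$ of size $u\ge0.8k$, put
\[
 a=|U\cap H|,\qquad v=u-a,\qquad N_0=M(U\cap H).
\]
By Lemma~\ref{lem:spread}, $a<0.4k\le u/2$. A \emph{cell} is the part of $\widetilde U$ on one positive level. For $h\ge2$, a \emph{filler} is either
\begin{enumerate}[label=\textup{(\alph*)}]
\item one cell of size greater than $\max\{h/2,h-N_0\}$, provided $a\ge1$; or
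\item two cells that both have size greater than $h/2$, or that have total size at least $h+3$.
\end{enumerate}
For $h=1$ the filler is empty.

As in \cite[Section~4]{Liu}, we use \eqref{eq:GGH} to fill levels. Prescribe how many elements are to be taken from each cell, taking neither none nor all of any cell in the filler. Then the corresponding subset sums of $\widetilde U$ form a whole level. Indeed, a cell of size greater than $h/2$ is exceptional in \eqref{eq:GGH} only if it is a full level and $h\ge4$. So $|j\wedge X|+N_0>h$ in case (a), and $|j\wedge X|+|j'\wedge X'|>h$ in case (b). The pigeonhole principle applies in both cases.

\begin{lemma}\label{lem:filler}
If there is no filler, then $W(U)\ge(v-2)^2+v\min\{h/2,N_0\}$.
\end{lemma}

\begin{proof}
Let $N(z)$ count the elements of $\widetilde U$ with height in $[1,z]$, so that $W(U)=h\sum_{z\ge0}(v-N(z))$. For $w\ge0$ we have $h\sum_{z\ge0}(w-hz/2)_+\ge w^2+hw/2$. This proves the lemma if no cell is larger than $h/2$.

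Otherwise exactly one cell is larger, and its size is at most $h+1-N_0$. Thus $N(1)\le h+1-N_0$, and $N(z)\le hz/2+2$ for $z\ge2$. It follows that
\[
 W(U)\ge(v-2)^2+hv/2-h(h/2-N_0)_+ .
\]
This suffices when $h\le2N_0$ or $h\le v$. If $h\ge v$, then $W(U)\ge hv+h(v-N(1))\ge v(v+N_0-1)$, which also suffices.
\end{proof}

Call $U$ \emph{rich} if $h=1$, or if $a\ge1$ and $2N_0\ge h$. When $U$ is rich and $h\ge2$, every filler of type (b) contains one of type (a), and we allow only type (a). When $U$ is not rich, we have $h>4a$.

Among the allowed fillers, choose one whose highest cell is as low as possible. If $h\ge2$ and level $1$ is full, we may and do choose it to contain that level. Let $y_0$ be the sum of the heights of its cells. From the list of positive heights of $\widetilde U$, delete two copies of the height of each cell of the filler. Lemma~\ref{lem:interval} applies to the remaining list.

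\begin{proposition}\label{prop:run}
Suppose $h\le3k$, $u\ge0.8k$, and $W(U)<W_0(u)$. Then a filler exists, and the remaining list satisfies Lemma~\ref{lem:interval}\textup{(i)} with some $L$. For every $y\in S\setminus U$,
\begin{equation}\label{eq:extend}
 W(S\setminus\{y\})\le k^2/2+1+2h(y_0+L)-h .
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta_0=\min\{h/2,N_0\}$. Suppose there is no filler, or that (ii) holds. Then either $W(U)\ge(v-2)^2+\eta_0v$, or $\eta_0\ge2a$ and $W(U)\ge(v-4)^2+\eta_0v$.

Lemma~\ref{lem:order} gives $\eta_0\ge2a-5.5$. For $a\le20$ the two bounds are thus at least $u^2-9.5u-206$ and $u^2-8u-224$. For $20\le a\le u/2$ we have $\eta_0\ge\Phi(a)/2\ge3a-14$. The expression $(v-4)^2+(3a-14)v$ is concave in $a$, with endpoint values $u^2-2u-344$ and $u^2-11u+16$. Since $u\ge80$, all four quantities exceed $0.955u^2-8.7u\ge W_0(u)$, a contradiction.

Suppose (iii) holds. As $h\le7$, we have $a\le3$, and $a\le1$ if $U$ is not rich. So $r'\ge u-5$, and
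\[
 W(U)\ge\min\{0.955u^2-8.85u+17,\ 0.93u^2-5.2u-4\}\ge W_0(u),
\]
using $u\le k$ and $k\ge100$. This is again a contradiction.

Hence (i) holds, and $\Sig(\widetilde U)$ contains $\ell$ consecutive levels, where
\[
 h\ell=W(U)-2h(y_0+L)+h .
\]
Lemma~\ref{lem:order} gives $h\ge3a-5.5$. By the last assertion of (i) and \eqref{eq:capacity},
\[
 2h\ell\ge(v-6)(v-6+h)\ge(u-6)(u-11.5)>k^2/2+2\ge M .
\]

We finish with the extension argument of \cite{Liu}. An element of $S\setminus U$ with height in $[\ell,q/2]$ would give two disjoint runs of $\ell$ cosets in $G$, and so more than $M$ sums. Thus every element of $S\setminus U$ has height less than $\ell$, and it extends the run by its height. Add all these elements except $y$. Since $-y\notin\Sig(S\setminus\{y\})$, the final run has fewer than $q$ levels, so it maps injectively to $G$. Its size is at most $M(S\setminus\{y\})\le M-1$, which gives \eqref{eq:extend}.
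\end{proof}

\section{The exact minimum and the extremal sets}

\begin{proof}[Proof of Theorems~\ref{th:exact} and~\ref{th:structure}]
Assume \eqref{eq:standing}, and use the scale of Proposition~\ref{prop:heights}. Proposition~\ref{prop:run} gives an element $y\in S$ with
\[
 W(S\setminus\{y\})\le k^2/2+6\cdot2.69k\le0.6614k^2 .
\]
Let $y'$ be an element of $S$ of least positive height. Redefine $U$ to consist of the $u=\lceil0.8k\rceil$ lowest elements of $S\setminus\{y'\}$. Then $U\supseteq S\cap H$, and
\[
 W(U)\le\frac{u}{k-2}\cdot0.6614k^2<0.677uk\le W_0(u).
\]
So Proposition~\ref{prop:run} applies to this $U$ and to $y'$.

Let $\zeta$ be the largest of $L$ and the heights of the cells in the filler. Suppose that the levels $1,\dots,\zeta-1$ contain $N$ elements of $\widetilde S$ and $p$ other points. From now on write
\[
 v=k-a,\qquad \eta=h/2-a,\qquad X=W(S)-k^2/2 .
\]
At least $k-u\ge20$ elements have height at least $\zeta$. By \eqref{eq:holes},
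\begin{equation}\label{eq:Xlower}
 X\ge\eta(k-a)-a^2/2+p(v-N),\qquad v-N\ge20 .
\end{equation}
The weight of $y'$ is at most $p+h$, so \eqref{eq:extend} gives
\begin{equation}\label{eq:Xupper}
 X\le1+p+2h(y_0+L).
\end{equation}
On the levels $1,\dots,\zeta-1$, the set $\widetilde U$ misses at most $p+1$ points. If the filler has $\nu$ cells, Lemma~\ref{lem:interval}(i) therefore gives
\begin{equation}\label{eq:Lbound}
 hL\le2p+h+2+2c+4\nu .
\end{equation}

Suppose $U$ is not rich, and let $z$ be the height of the highest cell in the filler. If $z\ge3$, the lower cells contain no filler, so they hold at most $h(z-1)/2+2$ elements. In all cases $hz\le2p+2h+6$, and $y_0\le2z-1$. Hence $X\le13p+8h+45$, and \eqref{eq:Xlower} gives
\[
 \eta(k-a-16)-a^2/2-16a\le45 .
\]
If $a=0$, then $\eta\ge1$, and this is false. If $a\ge1$, then $\eta\ge a+1/2$, and the left side is at least $a(k-32.5-1.5a)+42>45$.

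So $U$ is rich. The cells below the filler are at most half full, so $hy_0\le2p+h+2$. Also $hL\le2p+h+6$ by \eqref{eq:Lbound}. Consequently $N\le p+6$ and $X\le9p+4h+17$, and
\begin{equation}\label{eq:final}
 \eta(k-a-8)+p(v-N-9)\le a^2/2+8a+17 .
\end{equation}

For $5\le a\le7$ this fails, since $\eta\ge2$ by \eqref{eq:known}. For $8\le a\le0.4k$ it fails since $\eta\ge a-5.5$; by concavity it is enough to check the two endpoints. Thus $a\le4$, and the right side is at most $57$. This forces $\eta\le1/2$. It also forces $p=0$, because $v-N-9\ge\max\{11,81-p\}$.

Suppose $\eta=1/2$. For $a\le2$, \eqref{eq:final} fails. For $a\in\{3,4\}$ we have $h\in\{7,9\}$, so $y_0=L=1$. Then \eqref{eq:Xupper} gives $X\le37$, whereas \eqref{eq:Xlower} gives $X\ge40$.

Therefore $h=2a$. By \eqref{eq:known}, $h\in\{2,4,6\}$ and $\Sig(S\cap H)=H$. Moreover $X\le41$, so $W(S)\le v(v+h)/2+46$. By \eqref{eq:holes}, every positive level $z$ with $hz\le v-46$ is full. These levels weigh at least $(v-52)^2/2$ in total, and by \eqref{eq:capacity} no single element weighs more than $v+49$.

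The rest follows \cite[Section~11]{Liu}. In increasing order the positive heights begin with $1,1$, and each later one is at most the sum of its predecessors. Let $T=W(S)/h$. By induction, every integer in $[0,T]$ is a subsequence sum of these heights, and all but $0$ and $T$ arise in at least two ways.

The image of $S\setminus H$ in $G/H$ is zero-sum-free. Hence the set of elements whose signs were changed is the only subset of $S\setminus H$ with its total height modulo $q$. It follows that $T<q$, and that either no sign or every sign was changed. Replacing $g$ by $-g$ if necessary, assume the former. Now \eqref{eq:capacity} gives
\begin{equation}\label{eq:equality}
 M=h(T+1)\ge\frac{k^2}2+h-\frac{h^2}8+\frac{\beta(h-\beta)}2,\qquad\beta=(k-h/2)\bmod h .
\end{equation}
Equality holds exactly when the positive levels are filled in order.

Since $h-h^2/8\ge3/2$, we obtain $M\ge\lfloor k^2/2\rfloor+2$. Together with \eqref{eq:upper}, this proves Theorem~\ref{th:exact}. The right side of \eqref{eq:equality} equals $\lfloor k^2/2\rfloor+2$ exactly when $h=2$ or $\beta=0$. So every extremal set has the form in Theorem~\ref{th:structure}. Conversely, the subset sums of a set of that form lie in $T+1$ cosets of $H$, and $h(T+1)=\lfloor k^2/2\rfloor+2$.
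\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:olson}]
Put $k=\Ol(G)-1$. If $k\ge100$, Theorem~\ref{th:exact} gives $k^2<2(n-1)$. The same inequality holds when $k\le99$ and $n\ge4902$. This proves the second assertion, and the first for $k\ge100$. For $8\le k\le99$, Theorem~\ref{thm:uniform} gives $2n>2\Phi(k)\ge(k-8)^2$. The case $k<8$ is trivial.
\end{proof}

\appendix
\section{The numerical inequalities}\label{sec:numerics}

We first verify \eqref{eq:table}. In row 1 with $u<k-1$, the elements outside $U$ have $\lambda>D$, so $\alpha\le2.5\upsilon-1.245$. The two inequalities then follow from
\[
 1.39812\upsilon^2-2.627368\upsilon+1.245>0,\qquad 9.8596\upsilon^2-15.7\upsilon+6.2561>0,
\]
and both quadratics have negative discriminant. In row 1 with $u=k-1$, we have $\alpha\le1.255\upsilon$ and $\upsilon\ge0.99$. It is enough to substitute $\upsilon=0.99$.

In rows 2--6 we have $0.8\le\upsilon\le0.808$ and $\alpha\le\alpha_0(\upsilon):=1.255-2(1-\upsilon)d'$, where $d'$ is the value of $d$ in the preceding row. With $\alpha_0$ in place of $\alpha$, the difference between the two sides of each inequality is monotone on this interval. So only the endpoints need checking. There $1.91\upsilon^2-0.174\upsilon$ equals $1.0832$ and $1.106378\ldots$, and $4\upsilon^2\rho^2$ equals $6.7184\ldots$ and $6.8535\ldots$. The values of $\alpha_0$ are listed below.

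Finally, the quantity $\Xi$ in \eqref{eq:Xi} decreases with $\eps$ on $[0,0.102]$. Indeed, $\Theta$ has derivative below $-1.7$, and the next term has derivative below $1.01$. So it suffices to evaluate $\Xi$ at $\eps=0.0632d$. The last two columns give lower bounds at that point.
\[
\begin{array}{c|cc|cc}
 \text{row}&\alpha_0(0.8)&\alpha_0(0.808)&\Theta&\Xi\\\hline
 1&&&1.5018&0.005\\
 2&0.755&0.77500&1.5513&0.003\\
 3&0.719&0.74044&1.5583&0.005\\
 4&0.687&0.70972&1.5621&0.005\\
 5&0.659&0.68284&1.5646&0.003\\
 6&0.635&0.65980&1.5663&0.002
\end{array}
\]

\end{document}
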